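\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}

\title{On rationally integrable Minkowski billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove an algebraic Birkhoff conjecture for Minkowski billiards in dimension at least three: if a non-trivial rational integral is constant on the boundary of the phase space, then the table and the figuratrix are ellipsoids. It follows that, in these dimensions, algebraic Minkowski and symplectic billiards are Liouville integrable in rational functions only for ellipsoids.
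\end{abstract}

A Minkowski billiard is given by two ovaloids (closed convex $C^\infty$ hypersurfaces of positive Gauss curvature): the table $X$ in a $d$-dimensional real vector space $V$, and the figuratrix $X'\subset V^*$, the dual unit sphere of a norm on $V$. Neither is assumed to be centrally symmetric. For $x\in X$ and $p\in X'$, let $n\in V^*$ and $v\in V$ be conormals at these points. The involution $\sigma$ of $X\times X'$ moves $x$ to the other end of the chord of $X$ parallel to $v$, and the involution $\sigma'$ moves $p$ to the other end of the chord of $X'$ parallel to $n$. These are the free flight and the reflection, and an integral is a function invariant under both. Their fixed set $\Gamma=\{\langle n,v\rangle=0\}$ is the boundary of the phase space. If $V$ is symplectic and $X'$ is identified with $X$, then the billiard map $\sigma'\sigma$ is the square of the symplectic billiard map. See \cite{GT,AT,ACT} for this material.

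Suppose that $X$ and $X'$ are ellipsoids, and let $n,v$ be the differentials of their quadratic equations. Then $\langle n,v\rangle^2$ is an integral that vanishes on $\Gamma$, and the billiard is Liouville integrable. The Birkhoff problem for Minkowski billiards asks whether there are other integrable pairs.

For planar Euclidean billiards, the polynomial version of the Birkhoff conjecture was settled in the works of Bolotin, Bialy and Mironov, and Glutsyuk \cite{Bo,BM,Gl}, and a proof of the smooth version is given in the preprint \cite{OA}; for outer billiards see \cite{Ta,GS}. The rigidity theorems for integrable Minkowski and symplectic billiards in \cite{BT,BB,Ts} are planar. In higher dimensions, Berger and Gruber \cite{Be,Gr} characterized Euclidean ellipsoids by the existence of caustics; the lack of Minkowski analogs is pointed out in \cite{AFOR}. We solve the algebraic version of the problem for all $d\ge3$.

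Our hypotheses are these. Say that a function on $X\times X'$ has {\it finite rank} if it is a finite sum $\sum a_i(x)b_i(p)$ with smooth $a_i,b_i$. Polynomials in position, momentum and velocity are examples. Let $F_1,F_2$ have finite rank. Assume that $F_1$ vanishes on $\Gamma$ but on no open subset of $X\times X'$, that $F_2\ne0$ on a dense subset of $\Gamma$, and that $F=F_1/F_2$ is an integral near $\Gamma$. The order of vanishing of $F$ is arbitrary, and the ovaloids need not be algebraic or analytic.

\begin{theorem} \label{main}
If $d\ge3$ and such an integral exists, then $X$ and $X'$ are ellipsoids.
\end{theorem}

Call an ovaloid algebraic if it lies in an algebraic hypersurface, which may have any singularities.

\begin{corollary} \label{cor}
Let $d\ge3$. If a Minkowski billiard defined by algebraic ovaloids, or the symplectic billiard in an algebraic ovaloid, has $d-1$ independent Poisson commuting rational integrals, then the ovaloids are ellipsoids.
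\end{corollary}

\paragraph{Proof of Theorem \ref{main}.} By symmetry, it suffices to consider $X$. Suppose that it is not an ellipsoid. We shall transport the integral to a formal point at which a complex trajectory has an inflectional tangency with $X$. The integral forces $X'$ to have a matching inflection. Comparing the two, we shall find that the cubic form of $X$ is parallel, which is impossible for a closed hypersurface. Throughout, a prime means that the roles of $X$ and $X'$ are interchanged.

If $X$ is locally the graph of $f$, its Fubini--Pick form vanishes exactly where $d^2f$ divides $d^3f$. By the Maschke--Pick--Berwald theorem \cite{NS}, this holds identically only for quadrics. So the open set $U\subset X$ where it fails is not empty.

On an open dense subset of $X$, a linear combination of the $a_i$ that is flat at a point vanishes near that point. Indeed, the space of flat combinations has locally constant dimension on such a subset, and differentiation shows that the space itself is locally constant there. The same applies to $X'$, and $\Gamma$ projects submersively to both factors. Hence, for a dense set of $x^*\in U$, there is a point $(x^*,p^*)\in\Gamma$ at which $F_2\ne0$ and $F_1$ has a non-zero Taylor series. Fix such a point.

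Put $m=d-1$. In suitable dual coordinates, $X$ and $X'$ are the graphs $x_m=f(x_0,\dots,x_{m-1})$ and $p_0=g(p_1,\dots,p_m)$. The derivatives $\alpha_i=\pa f/\pa x_i$ and $\beta_i=\pa g/\pa p_i$ are also local coordinates. Set
$$
n=(\alpha_0,\dots,\alpha_{m-1},-1),\quad v=(-1,\beta_1,\dots,\beta_m),\quad u=\langle n,v\rangle,
$$
$$
\pa=\sum_{i<m}v_i\frac{\pa}{\pa x_i},\quad \pa'=\sum_{i>0}n_i\frac{\pa}{\pa p_i},\quad \ka=\pa u,\quad \ka'=\pa' u .
$$
Thus $\ka$ and $\pa\ka$ are the values of $d^2f$ and $d^3f$ on $(v_0,\dots,v_{m-1})$. The line $x+tv$ meets $X$ at the zeros of
$$
\ph(t)=\sum_{i\ge0}\pa^iu\,\frac{t^{i+1}}{(i+1)!},
$$
and $\sigma$ acts on functions as $\exp(t\pa)$, where $t=-2u/\ka+\dots$ is the zero of $\ph/t$.

Let $A$ be the field generated over $\C$ by the Taylor series at $x^*$ of the coordinates, of $f$, of the functions $a_i$ occurring in $F_1,F_2$, and of all their derivatives. Define $A'$ likewise, and let $R=A\otimes_\C A'$.

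\begin{lemma} \label{order}
Let $k\supset\C$ be a field, and let $\iota$ be a homomorphism from $R$ to the fraction field of $k[[z_1,\dots,z_{2m}]]$ commuting with partial derivatives. Assume that $\iota(u)=0$ is a smooth formal hypersurface along which no element of $\iota(R)$ has a pole. Then $\iota(r)$ has order at least $j$ along this hypersurface if and only if $r\in u^jR$.
\end{lemma}

\paragraph{Proof of Lemma \ref{order}.} It suffices to take $j=1$. We work in the field of functions on the hypersurface. On it act the derivations
$$
D_i=\frac{\pa}{\pa\alpha_i}+\beta_i\frac{\pa}{\pa\alpha_0},\quad
E_i=\frac{\pa}{\pa\beta_i}+\alpha_i\frac{\pa}{\pa\alpha_0}\quad(0<i<m),\quad
E_m=\frac{\pa}{\pa\beta_m}-\frac{\pa}{\pa\alpha_0},
$$
dual to the coordinates $\alpha_1,\dots,\alpha_{m-1},\beta_1,\dots,\beta_m$. The derivations $D_i'=E_i+\alpha_iE_m$ annihilate $A$, so $\beta_1,\dots,\beta_{m-1}$ are algebraically independent over $A$. Let $L\subset A(\beta)$ be the common kernel of the $D_i$. We claim that $L=\C(\beta)$.

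An element $q\in L$ is rational in $\beta_i$ over the constants of $D_i'$. So, for large $J$, the Wronskian of the functions $\beta_i^j,\,q\beta_i^j$, $0\le j\le J$, with respect to $D_i'$ vanishes. This Wronskian is a polynomial in $\alpha_i$ over $L$, and $\alpha_i$ is transcendental over $L$. Therefore the Wronskian with respect to $E_i+cE_m$ vanishes for every $c\in\C$. In the linear coordinates $t_1,\dots,t_m$ dual to $E_1,\dots,E_{m-1},E_1+E_m$, every element of $L$ is thus rational in each $t_i$ over the kernel of $\pa/\pa t_i$ in $L$. Write $q$ as a reduced fraction in $t_1$ with monic denominator. Its coefficients lie in $L$ and do not depend on $t_1$. Write them in the same way as fractions in $t_2$; by uniqueness, the new coefficients depend on neither $t_1$ nor $t_2$. After $m$ steps the coefficients are constants of $A(\beta)$, that is, complex numbers. This proves the claim.

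Now write $r=\sum r_iq_i$, where $r_i\in A[\beta]$ and the $q_i\in A'$ are linearly independent over $\C(\beta)$. The $q_i$ remain independent over $A(\beta)$ on the hypersurface: in a shortest relation, with one coefficient equal to $1$, all the coefficients would be annihilated by every $D_j$. Hence, if $r$ vanishes there, so do all the $r_i$, and then $r_i\in uA[\beta]$.
\proofend

Let $\chi:R\to k$ be a $\C$-algebra homomorphism to an algebraically closed field with $\chi(u)=0$. The formula $\iota(r)=\sum_\gamma\chi(r^{(\gamma)})z^\gamma/\gamma!$, where $r^{(\gamma)}$ are the partial derivatives, defines a homomorphism $R\to\OO=k[[z]]$ commuting with derivatives. We omit $\iota$ from the notation. We obtain two formal hypersurfaces and a formal function $F$. Lemma \ref{order} applies both to this $\iota$ and to the Taylor expansion at $(x^*,p^*)$, so $F$ still has finite positive order along $u=0$. Invariance of $F$ under $\sigma$ means that, for every $j$, a certain element of $R[1/\ka]$ has order at least $j$. Hence $F$ is still invariant under $\sigma$ and $\sigma'$, as a series in powers of $u$.

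Call $\chi$ a {\it flex} of $X$ if $u=\ka=0$ and $\pa\ka\neq0$ at $\chi$. This condition involves only the values of $\chi$ on $A$ and $\beta$.

Flexes exist. Since $x^*\in U$, there is a complex $\beta^*$ such that $u=\ka=0$ and $\pa\ka\ne0$ at $(x^*,\beta^*)$. At this point, $du$ and $d\ka$ are independent both for fixed $\beta$ and for fixed $x$. So $u=\ka=0$ is a smooth formal germ of dimension $2m-2$ that projects submersively to the $x$-space and to the $\beta$-space. Its function field contains $A$ and $\C(\beta)$. Extending the embedding of $\C(\beta)$ to $A'$, in a larger field, we get a flex $\chi_0$. At $\chi_0$, the vector $v$ is a generic point, over $A$, of a component of the cone $u=\ka=0$.

At a flex, choose formal coordinates $(\ka,u,y)$, where $y$ are coordinates on $\Sigma=\{u=\ka=0\}$. Give $y,\ka,t,u$ the weights $0,1,1,2$. The ring of chords $\DD=\OO[[t]]/(\ph/t)$ equals $k[[\ka,t,y]]$. The two ends of a chord give two finite injective homomorphisms $\OO\to\DD$, the inclusion and $\pi=\exp(t\pa)$. They take coprime elements to coprime elements, since a prime of height one in $\DD$ contracts to a prime of height one. Moreover $\pi F=F$, because $\DD$ embeds in the completed local ring of $\OO$ along $u=0$. Let $N\in\OO$ be the numerator of $F$ in lowest terms. Then $u$ divides $N$, and
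\begin{equation} \label{unit}
\pi N=({\rm unit})\cdot N .
\end{equation}

The obstruction in the next lemma is the one that excludes inflections in \cite{Ta}; the use of weighted leading forms for such questions goes back to \cite{GS,Gl}.

\begin{lemma} \label{hess}
At every flex of $X$ one has $\ka'=0$.
\end{lemma}

\paragraph{Proof of Lemma \ref{hess}.} Otherwise $\sigma'$ is an automorphism of $\OO$. It preserves $N$ up to a unit and acts on leading forms by $u\mapsto-u$. So the leading form of $N$ is $u^j(\gamma(y)\ka^i+O(u^2))$, with $\gamma\ne0$, $j>0$ and $i\ge0$. Let $c=\pa\ka|_\Sigma$. The leading forms of $\ka$ and $\pi\ka$ in $\DD$ are $\ka_1=\ka$ and $\ka_2=\ka+ct$, and those of $u$ and $\pi u$ are
$$
\frac{(\ka_1-\ka_2)(2\ka_1+\ka_2)}{6c},\qquad \frac{(\ka_2-\ka_1)(2\ka_2+\ka_1)}{6c}.
$$
Take leading forms in (\ref{unit}), put $\ka_1=1$, and cancel $(\ka_2-1)^j$. The logarithmic derivative at $\ka_2=1$ gives $i+2j/3=j/3$, a contradiction.
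\proofend

\begin{lemma} \label{biq}
The point $\chi_0$ is also a flex of $X'$. There is a real form $\Theta$ of bidegree $(2,2)$ in $(n,v)$ such that $\Theta=\la\ka=\la'\ka'$ on $u=0$, with non-zero $\la\in A$ and $\la'\in A'$.
\end{lemma}

\paragraph{Proof of Lemma \ref{biq}.} Let $\ZZ$ be the Zariski closure over $\C$ of the point $\chi_0(n,v)$ in the flag variety $\langle n,v\rangle=0$. It has codimension at most one and dominates both projective spaces. Changing $\chi_0$ on $A'$, with $\beta$ fixed, gives other flexes, and in this way $n$ can be made a generic point of any component of the fiber of $\ZZ$ over $v\in V\otimes A'$. By Lemma \ref{hess}, this fiber lies in the quadric $\ka'=0$.

Hence $\ZZ$ is a hypersurface, and its irreducible bihomogeneous equation divides $\ka'$, as a form in $n\in v^\perp$. So does the complex conjugate equation. Let $\Theta$ be the equation of $\ZZ\cup\bar\ZZ$. The form $\ka'$ is definite at $p^*$ and has no real linear factor, so $\Theta=\la'\ka'$.

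Near $\chi_0$, the hypersurface $\ZZ$ is given on $u=0$ by each of the equations $\ka=0$ and $\ka'=0$, so their differentials are non-zero and proportional. On $\Sigma$ one has $2\pa\ka=\sum D_i\ka\,D_i'\ka$, and likewise $2\pa'\ka'=\sum D_i\ka'\,D_i'\ka'$. Thus $\pa'\ka'\ne0$, and $\chi_0$ is a flex of $X'$. The same argument with the roles interchanged gives $\Theta=\la\ka$.
\proofend

We now pass to homogeneous notation. Polarize $\Theta$ in each variable, and extend $\la(n)$ and $\la'(v)$ as homogeneous functions of degree one. For any field of conormals along $X$ and tangent vectors $w_1,w_2$,
\begin{equation} \label{second}
\la(n)\,\langle dn(w_1),w_2\rangle=\Theta(n,n;w_1,w_2),
\end{equation}
and similarly for $X'$. Normalize $n$ and $v$ by $\la(n)=\la'(v)=1$, and redefine $u=\langle n,v\rangle$ and $\ka=\Theta(n,n;v,v)$. This does not change the weight filtration. Set
\begin{gather*}
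Qw=\Theta(n,n;w,\cdot),\quad b=Qv,\quad a=\Theta(n,\cdot\,;v,v),\quad b_1=\Theta(n,b;v,\cdot),\\
C=\langle b,a\rangle,\quad M=\Theta(n,b;v,a),\quad Z=\Theta(n,b_1;v,a),\\
P=\Theta(n,n;a,a),\quad Y=\Theta(n,b;a,a),\quad \xi=d\la(n)\in V,\\
\ell(w)=\Theta(n,n;w,\xi)/\la(n),\quad \ell=\ell(v),\quad e=2\Theta(n,b;v,\xi),\quad s=d^2\la(b,b).
\end{gather*}
The prime interchanges $(n,b,\la)$ with $(v,a,\la')$ and fixes $u,\ka,C,M,Z$.

Near $x$, write $X$ as the set of points $x+w-f(w)\xi$ with $w\in n^\perp$. The conormal at such a point is $n+\delta$, where $\delta=df\in\xi^\perp$. By (\ref{second}), $d^2f=W(\delta)$, where
$$
W(\delta)(w_1,w_2)=\frac{\Theta(n+\delta,n+\delta;\,w_1-\delta(w_1)\xi,\,w_2-\delta(w_2)\xi)}{\la(n+\delta)} .
$$
Put $G=W(0)$. Differentiating once gives, at $x$,
\begin{equation} \label{third}
\begin{split}
d^3f(w_1,w_2,w_3)={}&2\Theta(n,Qw_1;w_2,w_3)-2\ell(w_1)G(w_2,w_3)\\
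&-\ell(w_2)G(w_1,w_3)-\ell(w_3)G(w_1,w_2).
\end{split}
\end{equation}
In particular, $d^3f(v,v,v)=2C-4\ell\ka$ on $u=0$, and $C\ne0$ at the flex. Differentiating again, we see that $d^4f(w_1,w_2,w_3,w_4)$ is the sum of $d^2W(Gw_1,Gw_2)(w_3,w_4)$ and the $G$-product of the covectors $d^3f(w_1,w_2,\cdot)$ and $d^3f(w_3,w_4,\cdot)$. Therefore
\begin{equation} \label{fourth}
d^2W(Gw_1,Gw_2)(w_3,w_4)=d^2W(Gw_3,Gw_4)(w_1,w_2).
\end{equation}

Redefine $\ph(t)$ by the condition $x+tv-\ph(t)\xi\in X$; its zeros give the same points of $X$ as before. Call a term negligible if it has weight at least $4$, or has weight $3$ and contains the factor $\ell$ or $\ell(a)$.

\begin{lemma} \label{exp}
One has $\ph(0)=0$, $\dot\ph(0)=u$ and, up to negligible terms,
\begin{equation} \label{chord}
\begin{split}
\ddot\ph={}&\ka-2\ell u+(2C-4\ell\ka-2eu)\,t\\
&+\Bigl(P'+2M-7\ell C-\frac{6e+s}{2}\ka\Bigr)t^2+\Bigl(B-\frac{13e+4s}{3}C\Bigr)t^3,
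\end{split}
\end{equation}
where $B=\frac23Y'+\frac43Z+2\Theta(b,b_1;v,v)$.
\end{lemma}

\paragraph{Proof of Lemma \ref{exp}.} Let $n_t$ be the conormal at $x+tv-\ph\xi$ with $\langle n_t,\xi\rangle=1$, and let $w=v-\dot\ph\xi$. Then $\dot\ph=\langle n_t,v\rangle$, and (\ref{second}) gives
$$
\la(n_t)\dot n_t=\Theta(n_t,n_t;w,\cdot)-\Theta(n_t,n_t;w,\xi)\,n_t,\qquad \la(n_t)\ddot\ph=\Theta(n_t,n_t;w,w).
$$
Replacing $w$ by $v$ in the first equation changes $n_t$ by $\ph\,(Q\xi-\ell(\xi)n)$ plus terms of weight at least $4$. The effect on $\ddot\ph$ is negligible. The modified equation is solved by $n_t=\rho\,\nu(\tau)$, where
$$
\frac{d\nu}{d\tau}=\Theta(\nu,\nu;v,\cdot),\qquad \dot\tau=\frac{\rho}{\la(n_t)},\qquad \frac{\dot\rho}{\rho}=-\frac{\Theta(n_t,n_t;v,\xi)}{\la(n_t)} .
$$
One has $\nu=n+\tau b+\tau^2b_1+\frac13\tau^3\bigl(\Theta(b,b;v,\cdot)+2\Theta(n,b_1;v,\cdot)\bigr)+\dots$, hence
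$$
\Theta(\nu,\nu;v,v)=\ka+2C\tau+(P'+2M)\tau^2+B\tau^3+\dots
$$
Omitting terms with negligible effect, we have $\Theta(n_t,n_t;v,\xi)=\ell+et$ and
$$
\la(n_t)=1+\frac{st^2}{2},\qquad \rho=1-\ell t-\frac{et^2}{2},\qquad \tau=t-\frac{\ell t^2}{2}-\frac{(e+s)t^3}{6}.
$$
Substitution in $\la(n_t)\ddot\ph=\rho^2\Theta(\nu,\nu;v,v)-2(u+\ka t+Ct^2)(\ell+et)$ yields (\ref{chord}).
\proofend

Thus $\ph/t$ and $\ph'/t$ have the same leading form $u+\ka t/2+Ct^2/3$. By the Weierstrass preparation theorem, $\ph/t$ has two small roots $t_1,t_2$, and $\Delta=(t_1-t_2)^2$ belongs to $\OO$. The equation $\Delta=0$ says that the line $x+tv$ touches $X$ at another point.

\begin{lemma} \label{disc}
The hypersurfaces $\Delta=0$ and $\Delta'=0$ coincide.
\end{lemma}

\paragraph{Proof of Lemma \ref{disc}.} Both discriminants have the leading form $9\ka^2/(4C^2)-12u/C$, so $(\ka,\Delta,y)$ are coordinates. If the claim fails, then
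$$
\Delta'=\Delta\,(1+\dots)+\ka^r(I(y)+\dots),\qquad r\ge3,\quad I\ne0,
$$
where the dots have positive weight. Give $\Delta$ the weight $r$, and let $N_0(\ka,\Delta,y)$ be the resulting leading form of $N$. Move the origin to the generic point of $\Sigma$, that is, replace $y$ by $y+\tilde y$ and adjoin $k[[y]]$ to the ground field. Then $I(0)\ne0$, and $N_0(1,\Delta,0)$ is a non-zero polynomial.

Consider points whose coordinates are Puiseux series in $\eps$ that vanish at $\eps=0$. By (\ref{unit}) and its analog for $X'$, the set $N=0$ is preserved by passing to the other end of a chord of $X$ or $X'$.

Suppose that $\ka\sim\eps$ and $u=o(\eps^2)$ at a point. The roots of $\ph/t$ are asymptotic to $-2u/\eps$ and $-3\eps/(2C)$. The second root leads to a point at which $\ka\sim-2\eps$ and $\Delta$ is the square of the first root, so $\Delta\sim4u^2/\eps^2$. Conversely, from a point with $\ka\sim-2\eps$ and $\Delta=o(\eps^2)$, either root leads to a point with $\ka\sim\eps$ and $4u^2/\eps^2\sim\Delta$. The same holds for $\ph'$ and $\Delta'$.

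Start at the point $\ka=\eps$, $u=0$, $y=0$, where $N$ vanishes, and alternate the first move for $X$ with the second move for $X'$. We obtain points $q_0,q_1,\dots$ on $N=0$ with
$$
\ka(q_j)\sim-2\eps,\qquad \Delta(q_0)=0,\qquad \Delta(q_{j+1})\sim\Delta'(q_j).
$$
By induction, $\Delta(q_j)\sim jI(0)(-2\eps)^r$. Hence $N_0(1,jI(0),0)=0$ for all $j$, a contradiction.
\proofend

Let $\pa_b$ be the derivative in $n$ along $b$, and $\pa_a$ the derivative in $v$ along $a$. On $\Sigma$, both annihilate $u$, and $\pa_b\ka=\pa_a\ka=2C$.

\begin{lemma} \label{ident}
On $\Sigma$ one has $P=P'$. At the flex, $s=0$ and
$$
\pa_b\bigl(P'-P-2\ka\,(\pa_b-\pa_a)\ell\bigr)=0 .
$$
\end{lemma}

\paragraph{Proof of Lemma \ref{ident}.} By Lemma \ref{disc}, the critical values of $\ph/t$ and $\ph'/t$ both vanish on $\Delta=0$. To leading order, their difference is the value of $(\ph-\ph')/t$ at the double root. So the leading form of $(\ph-\ph')/t$ must vanish under the substitution
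\begin{equation} \label{subst}
\ka=-4Ct/3,\qquad u=Ct^2/3 .
\end{equation}

On $\Sigma$, the vector $a$ lies in $n^\perp$. The equality $d^3f(v,a,v)=d^3f(a,v,v)$ and (\ref{third}) give $\ell C=2(M-P)$. Therefore $(\ell-\ell')C=2(P'-P)$. By (\ref{chord}), the part of weight $3$ in $(\ph-\ph')/t$ is
$$
(P-P')\Bigl(\frac{2ut}{C}+\frac{4\ka t^2}{3C}+\frac{13t^3}{12}\Bigr),
$$
which becomes $(P'-P)t^3/36$ under (\ref{subst}). Thus $P=P'$ and $\ell=\ell'$ on $\Sigma$.

We may add $2u\,\gamma(n,v)$ to $\Theta$, with $\gamma$ bilinear over $k$. This does not affect (\ref{second}) or the value of $s$ on $\Sigma$. On $u=0$ it preserves $d^3f(v,v,v)=2C-4\ell\ka$, and it changes $\pa_b-\pa_a$ by a multiple of the generator of the scaling $(n,v)\mapsto(cn,v/c)$. Since $\pa_bC=2M+P'$ and $\pa_aC=2M+P$, it also preserves
\begin{equation} \label{quartic}
(\pa_b-\pa_a)(C-2\ell\ka)=P'-P-2\ka\,(\pa_b-\pa_a)\ell .
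\end{equation}
The change adds $\gamma(n,\cdot)$ to $\ell(\cdot)$ on $n^\perp$, and $\gamma(\cdot,v)$ to $\ell'(\cdot)$ on $v^\perp$. As $\ell=\ell'$, we can make both these linear forms vanish at the flex. We do so, and compute at this point.

By (\ref{third}), the form $\Theta(n,Qw_1;w_2,w_3)$ is now symmetric on $n^\perp$. Together with the primed statement, this gives
$$
b_1=Qa+\frac e2\,n,\quad \Theta(b,b_1;v,v)=Y',\quad Z=Y+\frac{eC}2=Y'+\frac{e'C}2 .
$$
Hence $\Theta(b,Qa;v,v)=Y'-eC/2$ and $B=4Z-4e'C/3$. From the definition of $W$,
\begin{align*}
d^2W(b,b)(v,a)&=2Y'-2eC-sC,\\
d^2W(b,Qa)(v,v)&=2\Theta(b,Qa;v,v)-2eC=2Y'-3eC .
\end{align*}
These are equal by (\ref{fourth}), so $e=s$; likewise $e'=s'$. Next,
$$
\pa_b\ell=e+s=2s,\qquad \pa_a\ell=\pa_b\ell'=0,\qquad \pa_a\ell'=2s'.
$$
The vector $\pa_b-\pa_a$ is tangent to $\Sigma$, on which $\ell=\ell'$. Hence $s'=-s$ and $Y'-Y=sC$. Finally, $\pa_bP'=4Y'$ and $\pa_bP=2Y+2\Theta(b,Qa;v,v)$, so $\pa_b(P'-P)=3sC$.

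Restrict everything to a surface through the flex, with coordinates $(\ka,u)$, on which the curve $u=0$ is tangent to $\pa_b$. On this surface all negligible terms have weight at least $4$. Up to terms of weight at least $2$, one has $\ell-\ell'=s\ka/C$ and $P'-P=3s\ka/2$. By (\ref{chord}), up to terms of weight at least $4$,
$$
\ddot\ph-\ddot\ph'=-s\Bigl(\frac{2\ka u}{C}+4\Bigl(\frac{\ka^2}{C}+u\Bigr)t+\frac{25}{2}\ka t^2+\frac{26}{3}Ct^3\Bigr).
$$
Integrate twice, divide by $t$, and substitute (\ref{subst}). The result is
$$
-sCt^4\Bigl(-\frac49+\frac{38}{27}-\frac{25}{18}+\frac{13}{30}\Bigr)=-\frac{sCt^4}{135}.
$$
Therefore $s=0$. The derivative in the statement equals $3sC-8sC$, so it vanishes too.
\proofend

It remains to interpret Lemma \ref{ident} in relative affine geometry; we use the following facts from \cite{NS,SSV}. A normalization $\la(n)=1$ of the conormals defines the metric $G=d^2f$, with Levi-Civita connection $\nabla$, and the cubic form $K=\frac12d^3f$, which we also view as a family of symmetric operators $K_w$. The trace of $K$ is an exact 1-form. The trace-free part $K^0$ is a multiple of the Fubini--Pick form, and $|K^0|^2/\la$ does not depend on $\la$. Let $h$ be the support function of $X$. If $d^2\la=c\,d^2h$, that is, if the relative shape operator is $c\cdot{\rm Id}$, then $\nabla K$ is totally symmetric, and the curvature of $G$ is
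\begin{equation} \label{gauss}
{\mathcal R}(w_1,w_2)w_3=c\bigl(G(w_2,w_3)w_1-G(w_1,w_3)w_2\bigr)-[K_{w_1},K_{w_2}]w_3 .
\end{equation}

By (\ref{second}), the Gauss map identifies the geodesic flow of $G$ with the Hamiltonian flow of $\Theta/2$ on the cotangent bundle of the projectivization of $V^*$. This flow is $\pa_b-\pa_a$. So (\ref{quartic}) is the quartic form $(\nabla_vK)(v,v,v)$. Both it and the quadratic form $s=d^2\la(Qv,Qv)$ are defined over $A$ and are real. Recall that, at $\chi_0$, the vector $v$ is generic in a component of the cone $\ka=0$; this cone is irreducible or consists of two conjugate lines. Hence Lemma \ref{ident} shows that $\ka$ divides $s$, and $\ka^2$ divides the quartic form. The first statement means that $d^2\la$ is proportional to $d^2h$. Then $\nabla K$ is symmetric, and by the second statement it is a multiple of the symmetrized square of $G$. Consequently
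\begin{equation} \label{par}
d^2\la=c\,d^2h,\qquad \nabla K^0=0 .
\end{equation}

In particular, $|K^0|^2$ is a non-zero constant. So, up to a constant factor, $\la$ is the Taylor series of the smooth positive normalization defined on $U$ by the condition $|K^0|=1$. From now on $\la$ denotes this normalization. It satisfies (\ref{par}) at a dense set of points $x^*$, and hence on all of $U$.

Since $d^3\la$ and $d^3h$ are symmetric and $d^2h$ has rank $m\ge2$, the function $c$ is locally constant. So $\la-ch$ is linear on each component of $U$, and $\la$ is bounded there on Euclidean unit conormals. On the other hand, $|K^0|=1$ forces $\la\to\infty$ at a boundary point of a component, where the Fubini--Pick form vanishes. Thus $U=X$. Also $c>0$, because $\la(n)+\la(-n)=c\,(h(n)+h(-n))$.

As $X$ is compact, the exact form ${\rm tr}\,K$ vanishes at some point. At this point $K=K^0\ne0$, and by (\ref{par}) it is annihilated by the curvature operators. Following Ejiri \cite{Ej}, take a unit vector $w_1$ that maximizes $K(w,w,w)$. Then $K_{w_1}w_1=l_1w_1$ with $l_1>0$. The operator $K_{w_1}$ has zero trace, so it has a unit eigenvector $w_2\perp w_1$ with eigenvalue $l_2<0$. By (\ref{gauss}), the operator $T={\mathcal R}(w_2,w_1)$ satisfies
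$$
Tw_1=(c-l_1l_2+l_2^2)\,w_2\ne0 .
$$
The identity $T(K_{w_1}w_1)=2K_{w_1}Tw_1$ now gives $l_1=2l_2$, which is absurd. Hence $X$ is an ellipsoid.
\proofend

\paragraph{Proof of Corollary \ref{cor}.} Algebraic ovaloids are real analytic, and $\Gamma$ is connected. A general point of $\Gamma$ is a non-singular point of the Zariski closure of $X\times X'$. So if some non-zero rational integral has a zero or a pole along $\Gamma$, then Theorem \ref{main} applies to it or to its reciprocal.

Otherwise the restrictions of the given integrals $I_1,\dots,I_{d-1}$ to $\Gamma$ are algebraically independent, and hence functionally independent. The map $(x,p)\mapsto(x,p|_{T_xX})$ to $T^*X$ is a fold along $\Gamma$ that identifies points related by $\sigma'$, and it respects the symplectic forms \cite{ACT}. Near a general point of $\Gamma$, the integrals descend to commuting analytic functions on $T^*X$, and $\Gamma$ becomes a smooth hypersurface $H=0$. Its characteristic direction is $\ka'\pa-\ka\pa'$. On $\Gamma$, the differentials of $\sigma$ and $\sigma'$ reverse $\pa$ and $\pa'$ respectively, so these vectors annihilate every integral. Thus $dH,dI_1,\dots,dI_{d-1}$ span a $d$-dimensional isotropic subspace in a symplectic space of dimension $2d-2$, a contradiction.

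In the symplectic case, let $\theta$ interchange the factors of $X\times X$. Then $\sigma'=\theta\sigma\theta$, and the symplectic billiard map is $\theta\sigma$. A rational integral $I$ of this map satisfies $I\circ\theta=I\circ\sigma$. Replacing $I$ by $1/I$ if needed, assume that it has no pole along $\Gamma$. Then $(I-I\circ\theta)^2$ is invariant under $\sigma,\sigma'$ and vanishes on $\Gamma$. Either Theorem \ref{main} applies to this function, or $I$ itself is invariant under $\sigma$ and $\sigma'$. If the latter holds for all the given integrals, we are in the previous case.
\proofend

\paragraph{\bf Remarks.}
1). Theorem \ref{main} has no local version. Take convex sheets of the hypersurfaces $\prod x_i=1$ and $\prod p_i=1$, with all $x_i$ positive and exactly two $p_i$ negative. Near $\Gamma$, each of $\sigma,\sigma'$ adds the same number to all the products $x_ip_i$. Hence the discriminant in $t$ of $\prod(x_ip_i+t)-1$ is a polynomial integral that vanishes on $\Gamma$. This explains why the proof ends with a global argument.

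2). The proof uses $d\ge3$, and it uses the finite rank of $F_1,F_2$ in order to reach a flex. It says nothing about integrals that are merely smooth or analytic. It would be interesting to treat these, and to remove the assumption in Corollary \ref{cor} that the ovaloids are algebraic.

\begin{thebibliography}{99}

\bibitem{ACT} P. Albers, A. Chavez Caliz, S. Tabachnikov. {\it Symplectic billiards as Minkowski billiards.} arXiv:2607.05986.

\bibitem{AT} P. Albers, S. Tabachnikov. {\it Introducing symplectic billiards.} Adv. Math. {\bf 333} (2018), 822--867.

\bibitem{AFOR} S. Artstein-Avidan, D. Florentin, Y. Ostrover, D. Rosen. {\it Duality of caustics in Minkowski billiards.} arXiv:1707.04007.

\bibitem{BB} L. Baracco, O. Bernardi. {\it Totally integrable symplectic billiards are ellipses.} arXiv:2305.19701.

\bibitem{Be} M. Berger. {\it Seules les quadriques admettent des caustiques.} Bull. Soc. Math. France {\bf 123} (1995), 107--116.

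\bibitem{BM} M. Bialy, A. Mironov. {\it Angular billiard and algebraic Birkhoff conjecture.} Adv. Math. {\bf 313} (2017), 102--126.

\bibitem{BT} M. Bialy, D. Tsodikovich. {\it Billiard tables with rotational symmetry.} arXiv:2106.06956.

\bibitem{Bo} S. Bolotin. {\it Integrable Birkhoff billiards.} Moscow Univ. Mech. Bull. {\bf 45} (1990), no. 2, 10--13.

\bibitem{Ej} N. Ejiri. {\it Totally real submanifolds in a 6-sphere.} Proc. Amer. Math. Soc. {\bf 83} (1981), 759--763.

\bibitem{Gl} A. Glutsyuk. {\it On polynomially integrable Birkhoff billiards on surfaces of constant curvature.} J. Eur. Math. Soc. {\bf 23} (2021), 995--1049.

\bibitem{GS} A. Glutsyuk, E. Shustin. {\it On polynomially integrable planar outer billiards and curves with symmetry property.} Math. Ann. {\bf 372} (2018), 1481--1501.

\bibitem{Gr} P. Gruber. {\it Only ellipsoids have caustics.} Math. Ann. {\bf 303} (1995), 185--194.

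\bibitem{GT} E. Gutkin, S. Tabachnikov. {\it Billiards in Finsler and Minkowski geometries.} J. Geom. Phys. {\bf 40} (2002), 277--301.

\bibitem{NS} K. Nomizu, T. Sasaki. {\it Affine differential geometry.} Cambridge Univ. Press, 1994.

\bibitem{OA} OpenAI. {\it Rigidity of smooth billiards with a continuous caustic collar.} Preprint, 2026, github.com/openai/math.

\bibitem{SSV} U. Simon, A. Schwenk-Schellschmidt, H. Viesel. {\it Introduction to the affine differential geometry of hypersurfaces.} Science Univ. of Tokyo, 1991.

\bibitem{Ta} S. Tabachnikov. {\it On algebraically integrable outer billiards.} Pacific J. Math. {\bf 235} (2008), 89--92.

\bibitem{Ts} D. Tsodikovich. {\it Local rigidity for symplectic billiards.} arXiv:2501.08849.

\end{thebibliography}

\end{document}
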